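# The rank of a splitting of a knot group, by a tower of double covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedl, Silver and Williams proved that the group of a knot of genus $g$ does not split as an HNN extension over a subgroup of rank less than $2g$. Their proof, like the later proofs by $L^2$-invariants, depends on the virtual fibering theorem. We give a short, self-contained proof using transversality, double covers, cut-and-paste, and Poincaré–Lefschetz duality mod 2.

## 1. Introduction

Let $K\subset S^3$ be a knot with genus $g$, exterior $X$ and group $\pi=\pi_1(X)$. We say that $\pi$ *splits over* $B$ if
$$\pi\cong\langle A,t\mid tbt^{-1}=\varphi(b)\ \text{ for } b\in B\rangle ,$$
where $B\le A$ and $\varphi\colon B\to A$ is injective. The *rank* $\operatorname{rk}B$ is the least cardinality of a generating set. We prove the following theorem, with no further hypothesis on $K$, $A$ or $B$.

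**Theorem 1** (Friedl–Silver–Williams [FSW, Theorem 1.3]). *If $\pi$ splits over $B$, then $\operatorname{rk}B\ge 2g$.*

The bound is attained by the splitting along a Seifert surface of minimal genus.

### Previous proofs

The proof in [FSW] bounds the degree of Wada's twisted Alexander invariant in terms of $\operatorname{rk}B$. It then applies the theorem of Friedl and Vidussi [FV] that these invariants detect the genus. That theorem rests on the work of Agol, Liu, Przytycki–Wise and Wise on virtual fibering and virtual specialness.

A second route uses $L^2$-Betti numbers. Let $K$ be nontrivial and let $\pi'$ be the commutator subgroup. Friedl and Lück [FL] showed that $b_1^{(2)}(\pi')=2g-1$, and one has
$$b_1^{(2)}(\pi')\le b_1^{(2)}(B)\le \operatorname{rk}B-1 .$$
Jaikin-Zapirain, Kudlinska and Sánchez-Peralta [JKS] give a recent general treatment of the first inequality. This route also covers the Thurston norm of other 3-manifolds, which we do not consider. However, the equality in [FL] again uses virtual fibering.

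For genus one, [FSW] gives a classical proof from the Kneser Conjecture and a theorem of Waldhausen. The authors remark that, to their knowledge, classical methods do not suffice in general. I know of no earlier proof for all genera that avoids virtual fibering.

### What is new

We prove Theorem 1 by directly constructing a Seifert surface of genus at most $\frac12\operatorname{rk}B$. The proof occupies Sections 2–4. It uses no twisted or $L^2$-invariants, geometrization, residual finiteness or sutured manifold theory. It does not even need the Loop Theorem.

The method is Papakyriakopoulos's tower [P], in the double-cover form of Shapiro and Whitehead [SW]. Agol, Culler and Shalen [ACS] applied such towers to surfaces of higher genus. At the top of their tower, a null-homologous surface is handled by duality, while a homologically nontrivial one is handled by Gabai's results on the Thurston norm.

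Our observation is that a surface dual to the splitting can be chosen *disjoint from loops that generate $B$*. We lift the surface and the loops together. At the top of the tower the loops span the first homology and still miss the surface. So the surface separates, and only the elementary case occurs.

The appendix, which is independent of the rest, shortens the proofs of the two existence theorems of [FSW].

### Conventions

We work in the PL category. Homology has coefficients in $\mathbb F_2$ unless stated otherwise, and $b_1=\dim H_1$.

Let $\Gamma$ be a closed 1-manifold in the boundary of a 3-manifold $M$. A *spanning surface* for $\Gamma$ is a compact, orientable, properly embedded surface $F\subset M$ with $\partial F=\Gamma$ and with no closed components. It may be disconnected or compressible, and no orientation of $\Gamma$ is prescribed.

## 2. Descending a double cover

**Lemma 2.** *Let $p\colon N'\to N$ be a double cover of a compact orientable 3-manifold. Let $F_0\subset N'$ be a spanning surface for $\Gamma$, and suppose that $p$ is injective on $\Gamma$. Then $p(\Gamma)$ has a spanning surface $G\subset N$ with $\chi(G)\ge\chi(F_0)$.*

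*Proof.* Let $\tau$ be the deck involution. It preserves orientation and has no fixed points, and $\Gamma\cap\tau\Gamma=\emptyset$.

Consider the spanning surfaces $F$ for $\Gamma$ that are transverse to $\tau F$ and satisfy $\chi(F)\ge\chi(F_0)$. A small perturbation of $F_0$ is one of them. Choose $F$ among them so that the number of circles in $F\cap\tau F$ is least.

*(a) No circle of $F\cap\tau F$ is $\tau$-invariant.* Orient $F$, and use $\tau$ to orient $\tau F$. The intersection of an ordered pair of transverse oriented surfaces in an oriented 3-manifold has an orientation, which reverses when the surfaces are exchanged. Since $\tau$ exchanges $F$ and $\tau F$, it would reverse the orientation of an invariant circle. It would then have a fixed point.

*(b) No circle of $F\cap\tau F$ bounds a disc in $F$.* Otherwise there is an innermost such disc $D\subset F$. Write $c=\partial D$. Then $D\cap\tau F=c$ and $\tau D\cap F=\tau c$. By (a),
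$$D\cap\tau D\subset c\cap\tau c=\emptyset .$$
Surger $F$ along $\tau D$. That is, replace a thin annulus around $\tau c$ by two parallel copies of $\tau D$, one on each side of $\tau F$. Call the result $F_1$. This surgery and its image under $\tau$ take place in disjoint balls, so
$$F_1\cap\tau F_1=(F\cap\tau F)\smallsetminus(c\cup\tau c).$$
The surface $F_1$ is orientable, has at most one closed component, and satisfies $\chi(F_1)=\chi(F)+2$. Deleting the closed component, if there is one, lowers $\chi$ by at most 2. The remaining surface contradicts the choice of $F$.

*(c) Cut and paste.* Since $p$ is two-to-one, the immersion $p|_F$ has no triple points. Its only singularities are disjoint circles of transverse double points. Resolve each of them in the way compatible with the orientation of $F$. This gives an embedded oriented surface $G_1\subset N$ with boundary $p(\Gamma)$.

Abstractly, $G_1$ is obtained by cutting $F$ along the circles $F\cap\tau F$ and regluing the pieces. Hence $\chi(G_1)=\chi(F)$. A closed component of $G_1$ is a union of pieces disjoint from $\Gamma$. Each such piece has nonempty boundary, and by (b) it is not a disc. So every closed component has $\chi\le0$. Delete these components to obtain $G$. ∎

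## 3. The tower

**Proposition 3.** *Let $M$ be a compact orientable 3-manifold, and let $S\subset M$ be a compact properly embedded surface with $\partial S\neq\emptyset$. Suppose that the inclusion of $S$ extends to a PL map $h\colon L\to M$, where $L$ is a finite connected complex containing $S$. Suppose also that $H_1(L)$ is spanned by $r$ loops whose images under $h$ miss $S$. Then $\partial S$ has a spanning surface $F\subset M$ with $\chi(F)\ge 1-r$.*

*Proof.* Triangulate $L$ and $Z=h(L)$ so that $h\colon L\to Z$ is simplicial. We use induction on
$$d=\#\{\text{simplices of }L\}-\#\{\text{simplices of }Z\}\ \ge 0 .$$
Let $N$ be a regular neighbourhood of $Z$ in $M$. Then $S$ is properly embedded in $N$, and it suffices to find $F$ in $N$.

**Case 1: $h_*\colon H_1(L)\to H_1(N)$ is onto.** Then $b_1(N)\le r$. The exact sequence
$$H_2(N,\partial N)\to H_1(\partial N)\to H_1(N)$$
and the duality $H_2(N,\partial N)\cong H^1(N)$ give $b_1(\partial N)\le 2r$.

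Since $H_1(N)$ is spanned by loops that miss $S$, every loop in $N$ has even intersection number with $S$. We can therefore colour the components of $N\smallsetminus S$ with two colours so that the colour changes across $S$.

Let $Q$ be the union of the components of $\partial N$ that meet $\partial S$. The colouring divides $Q$ into two orientable surfaces $Q_+$ and $Q_-$. Each has boundary $\partial S$ and has no closed component. Moreover,
$$\chi(Q_+)+\chi(Q_-)=\chi(Q)\ge 2-b_1(\partial N)\ge 2-2r .$$
So one of them has $\chi\ge1-r$. Push its interior into the interior of $N$ to obtain $F$.

**Case 2: $h_*$ is not onto.** Choose a nonzero homomorphism $H_1(N)\to\mathbb F_2$ that vanishes on the image of $h_*$. It defines a connected double cover $p\colon N'\to N$, and $h$ lifts to $h'\colon L\to N'$.

The surface $S'=h'(S)$ is properly embedded in $N'$, and $p$ maps it homeomorphically onto $S$. The images under $h'$ of the $r$ loops miss $S'$, because their projections miss $S$. Thus $(N',S',h')$ satisfies the hypotheses of the proposition.

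Give $p^{-1}(Z)$ the lifted triangulation. Then $h'$ is a simplicial map onto a subcomplex $Z'$. The surjection $p\colon Z'\to Z$ is not injective: otherwise the connected cover $p$ would have a section over the deformation retract $Z$ of $N$. So $Z'$ has more simplices than $Z$, and $d$ has decreased. In particular, Case 2 cannot occur when $d=0$.

By induction, $\partial S'$ has a spanning surface in $N'$ with $\chi\ge1-r$. Lemma 2 gives the required surface in $N$. ∎

## 4. Proof of Theorem 1

Identify $\pi$ with the given HNN extension. We may assume that $g\geq1$ and that $B$ is generated by finitely many elements $x_1,\dots,x_r$. We show that $2g\le r$.

By general position, there is an embedded wedge of $r$ circles $R\subset\operatorname{int}X$ whose circles represent $x_1,\dots,x_r$.

**Step 1: a dual surface that misses $R$.** Take the standard $K(\pi,1)$ of the HNN extension [ScW]:
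$$Y=Y_A\cup\bigl(Y_B\times[0,1]\bigr).$$
Here $Y_A=K(A,1)$ and $Y_B=K(B,1)$. The two ends of the cylinder are attached by maps inducing the inclusion $B\le A$ and $\varphi$.

Choose $f\colon X\to Y$ inducing the identity of $\pi$. Since $B\le A$, homotopy extension lets us assume that $f(R)\subset Y_A$. Keeping $f|_R$ fixed, make $f$ transverse to $Y_B\times\{\frac12\}$. The preimage of $Y_B\times\{\frac12\}$ is a two-sided, properly embedded surface $S_0$ disjoint from $R$. The fundamental group of each component of $S_0$ maps into a conjugate of $B$.

The surface $S_0$ is dual to the epimorphism $\pi\to\mathbb Z$ that kills $A$ and sends $t$ to 1. Any epimorphism $\pi\to\mathbb Z$ sends the meridian to $\pm1$ and the longitude to $0$. So the essential curves of $\partial S_0$ on the torus $\partial X$ are longitudes, and there is an odd number of them.

Cap off the inessential curves of $\partial S_0$, innermost first, by discs in a collar of $\partial X$ that misses $R$. This does not change the image in $\pi$ of the fundamental group of any component. Let $S$ be a component of the resulting surface that has an odd number of boundary curves.

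**Step 2: the complex $L$.** Choose a path from the base point of $R$ to $S$ such that, using this path, $\pi_1(S)$ maps into $B$. Join $R$ to $S$ by an abstract edge, and map the edge to this path.

Take a finite generating set of $\pi_1(S)$. Each generator is equal in $\pi$ to a word in $x_1,\dots,x_r$. For each of these relations, attach a 2-cell to $R\cup\text{edge}\cup S$, and map the cell to $X$ by a null-homotopy.

We obtain a finite connected complex $L$ and a map $h\colon L\to X$, which we may take to be PL and which is the inclusion on $R$ and on $S$. The $r$ circles of $R$ generate $\pi_1(L)$, and their images miss $S$. By Proposition 3, $\partial S$ has a spanning surface $F\subset X$ with $\chi(F)\ge1-r$.

**Step 3: a Seifert surface.** Since $g\ge1$, no component of $F$ is a disc, so every component has $\chi\le0$. We may therefore replace $F$ by a component with an odd number $n$ of boundary curves, keeping $\chi(F)\ge1-r$. Orient $F$.

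Suppose $n>1$. We claim that the boundary curves are not all oriented alike. If they were, the meridian would have intersection number $\pm n$ with $F$. The meridian generates $H_1(X;\mathbb Z)$, so every loop would have intersection number divisible by $n$. But an arc in $\partial X$ between consecutive boundary curves would join the two sides of $F$. Since $F$ is connected, this arc could be closed up alongside $F$ to give a loop crossing $F$ once. This proves the claim.

Hence some two adjacent boundary curves are oppositely oriented. Add to $F$ the annulus of $\partial X$ between them, and push it into the interior of $X$. The surface stays connected and oriented, $\chi$ is unchanged, and $n$ drops by two.

Repeating this, we reach $n=1$. Then $F$ is a Seifert surface, so
$$1-2g\ \ge\ \chi(F)\ \ge\ 1-r .$$
Thus $2g\le r$. ∎

**Remark.** For finitely generated $B$, the same proof gives $\dim H_1(B;\mathbb F_2)\ge2g$. Number the generators so that $x_1,\dots,x_s$ form a basis of $H_1(B;\mathbb F_2)$. Each other generator equals a word in $x_1,\dots,x_s$ times a product of squares in $B$. In Step 2, attach a further 2-cell for each of these relations. Then $H_1(L)$ is spanned by $s$ circles of $R$, and Proposition 3 applies with $s$ in place of $r$.

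## Appendix. The two existence theorems

**Theorem 4** ([FSW, Theorems 1.2 and 1.1]). *Let $K$ be non-fibered. Then $\pi$ splits*

1. *over the free group $F_k$, for every $k\ge2g$;*
2. *over non-free groups of arbitrarily large finite rank.*

The proofs in [FSW] use geometrization, the JSJ decomposition, tameness, and the Przytycki–Wise separability theorem. The proof below needs none of these. It uses the Loop and Sphere Theorems and Stallings's theorem [St] that $K$ is fibered if $\pi'$ is finitely generated. For (2) only, we follow [FSW] in using [FF, Theorem 3]: if $K$ is not fibered, then $\pi'$ has a finitely generated subgroup that is not free.

*Proof.* **Enlarging an edge group.** Suppose $\pi$ splits over $B$ with base $A$, and let $B\le C\le A$. Then $\pi$ splits over $C$, with base $\langle A,tCt^{-1}\rangle$. To see this, take a copy $\bar C$ of $C$ and amalgamate it with $A$ by $\bar b=\varphi(b)$ for $b\in B$. Call the result $A'$. Eliminating the generators $\bar c$ from
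$$\langle A',t\mid tct^{-1}=\bar c\ \text{ for } c\in C\rangle$$
gives back the original presentation. This is a standard folding move, and special cases appear in [FSW].

**The Seifert splitting.** Cut $X$ along a Seifert surface $\Sigma$ of minimal genus to obtain $W$. Then $\pi$ splits with base $A=\pi_1(W)$. The subgroups $B\cong F_{2g}$ and $\varphi(B)$ are carried by the two copies of $\Sigma$ in the closed genus-$2g$ surface $\partial W$.

If $B=\varphi(B)=A$, then $\pi'=A$ and $K$ is fibered. So, exchanging the two sides if necessary, we have $B\ne A$. By the Sphere Theorem $W$ is aspherical, so $A$ is torsion-free. Also
$$\chi(W)=\tfrac12\chi(\partial W)=\chi(\Sigma)\ne0 .$$
Since Euler characteristic is multiplicative in finite covers, $B$ has infinite index in $A$.

**Claim.** *There is $u\in A$ of infinite order with $\langle B,u\rangle=B*\langle u\rangle$.*

Suppose first that $\pi_1(\partial W)\to A$ is injective. Write $\pi_1(\partial W)=B*_{\langle\lambda\rangle}B'$, where $B'\cong F_{2g}$ and $\lambda$ is the longitude. Choose $u\in B'$ that does not commute with $\lambda$. Then $\lambda$ and $u$ freely generate a free group, so
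$$\langle B,u\rangle=B*_{\langle\lambda\rangle}\bigl(\langle\lambda\rangle*\langle u\rangle\bigr)=B*\langle u\rangle .$$

Otherwise, the Loop Theorem gives a compressing disc for $\partial W$. Each piece of $W$ cut along this disc has a boundary component of positive genus, and so has infinite fundamental group. Thus $A$ acts on a tree $T$, freely and transitively on edges, with infinite vertex stabilizers.

The finitely generated group $B$ preserves a subtree $T_0$ with finitely many $B$-orbits of edges. Since $B$ has infinite index, $T_0\ne T$. Choose an edge $e$ joining $T_0$ to a vertex $v\notin T_0$. Let $U$ be the set of vertices on the $v$-side of $e$, and let $U^c$ be the set of all other vertices. Choose $u\ne1$ that fixes $v$.

For $1\ne b\in B$, the edge $be$ is a different edge leaving $T_0$, so $bU\subset U^c$. For $n\ne0$, the edge $u^ne$ is a different edge at $v$, so $u^nU^c\subset U$. The ping-pong lemma proves the claim.

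**Proof of (1).** Fix $1\ne z\in B$. As in [FSW], for $l\ge0$ put
$$C_l=\langle B,\ uzu^{-1},\dots,u^lzu^{-l}\rangle=B*F_l .$$
This group is free of rank $2g+l$ and lies between $B$ and $A$. So $\pi$ splits over it.

**Proof of (2).** Put $A_i=t^iAt^{-i}$, and for $n\geq1$ put $P_n=\langle A_{-n},\dots,A_{-1}\rangle$. The group $\pi'$ is the infinite amalgam of the $A_i$, in which $A_{-1}$ and $A_0$ are amalgamated along $B$. Hence $\langle P_n,A\rangle=P_n*_BA$, and every finitely generated subgroup of $\pi'$ is conjugate in $\pi$ into some $P_n$. By [FF], we can fix $n$ such that $P_n$ is not free.

Enlarge the edge group to the whole base $n$ times, and then conjugate by $t^{-n}$. This gives a splitting over $P_n$ with base $P_n*_BA$. Enlarging once more, we find that $\pi$ splits over
$$P_n*_BC_l\cong P_n*F_l .$$
This group is finitely generated and not free. It surjects onto $F_l$, so its rank is at least $l$. ∎
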